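\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Spectral radii of uniform supertrees]{A direct proof of the sharp bounds on the spectral radii of $k$-uniform supertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Li, Shao and Qi that determines the largest adjacency, signless Laplacian and incidence $Q$-spectral radii of a $k$-uniform supertree with $m$ edges. We root the supertree at a largest entry of a vector and sum one elementary inequality over the edges. This gives the three sharp bounds together with the uniqueness of the hyperstar, and uses no operation on hypergraphs, no induction and no Perron--Frobenius theorem. We also include short proofs of their results on the second largest spectral radii of supertrees and on the smallest spectral radii of power hypertrees.
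\end{abstract}

\maketitle

\section{Introduction}

Eigenvalues of tensors, defined by Qi \cite{Qi05} and by Lim \cite{Lim05}, allow the extremal problems of spectral graph theory to be posed for hypergraphs. In 2012, Cooper and Dutle \cite{CD} studied a uniform hypergraph through its adjacency tensor $\mathcal{A}$. Qi \cite{Qi14} then defined the signless Laplacian tensor $\mathcal{Q}$. In 2014, Li, Shao and Qi \cite{LSQ} considered these two tensors along with the incidence $Q$-tensor $\mathcal{Q}^*$, and maximized all three spectral radii over supertrees, that is, over connected acyclic hypergraphs. Their main theorem reads as follows. Throughout, $k\ge2$ and $m\ge1$.

\begin{theorem}[\cite{LSQ}]\label{thm-star}
Every $k$-uniform supertree $\mathfrak{T}$ with $n$ vertices and $m$ edges satisfies
\[
\rho(\mathcal{A}(\mathfrak{T}))\le m^{1/k},\quad
\rho(\mathcal{Q}(\mathfrak{T}))\le 1+\alpha^*,\quad
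\rho(\mathcal{Q}^*(\mathfrak{T}))\le (m^{1/(k-1)}+k-1)^{k-1}.
\]
Here $\alpha^*$ is the largest real zero of $t^k-(m-1)t^{k-1}-m$, and it lies in $(m-1,m]$. Each of the three bounds is attained exactly when $\mathfrak{T}$ is the hyperstar $\mathcal{S}_{n,k}$.
\end{theorem}

They also proved a companion result for the power hypertrees of \cite{HQS}.

\begin{theorem}[\cite{LSQ}]\label{thm-path}
Suppose that the $k$th power $T^k$ of a tree $T$ has $n$ vertices, and let $\mathcal{M}$ be any one of $\mathcal{A},\mathcal{Q},\mathcal{Q}^*$. Then
\[
\rho(\mathcal{M}(\mathcal{P}_{n,k}))\le\rho(\mathcal{M}(T^k))\le\rho(\mathcal{M}(\mathcal{S}_{n,k})).
\]
The lower bound is attained only by the loose path $\mathcal{P}_{n,k}$, and the upper bound only by $\mathcal{S}_{n,k}$.
\end{theorem}

The proof of Theorem~\ref{thm-star} in \cite{LSQ} starts from the Perron--Frobenius theorem for tensors. It establishes a perturbation theorem for moving edges, specializes this to an edge-releasing operation, and reaches the hyperstar by induction. The spectral radii of the hyperstar are then found separately, from its automorphisms and from \cite{HQX}. For $\mathcal{A}$, Fan, Tan, Peng and Liu \cite{FTPL} shortened the argument: they take an extremal hypergraph and move one edge to a vertex of largest Perron entry. Guo and Zhou \cite{GZ} gave an extremal argument that covers both $\mathcal{A}$ and $\mathcal{Q}$. These later proofs still rest on the Perron--Frobenius theorem and on the perturbation theorem, and they identify the extremal supertree without giving its spectral radius.

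In this paper, we deduce Theorem~\ref{thm-star} from the single chain of inequalities \eqref{e-chain}, which yields the values of the bounds and the case of equality at once, for all three tensors. It needs neither the positivity nor the uniqueness of an eigenvector, and the supertree is never modified. The use of a largest entry is shared with \cite{FTPL}, the closest earlier proof. Applying a weighted mean inequality to each edge is the idea behind the weighted incidence matrices of Lu and Man \cite{LM}, and Hayes \cite{Hayes} bounded the spectral radius of a graph by orienting its edges. An upper bound by the method of \cite{LM} requires the weights at every vertex to sum to at most $1$. We drop this requirement and charge the excess to the vertex of largest entry. As a result, the same two weights $1/m$ and $1$ serve for every edge of every supertree.

We also prove Theorem~\ref{thm-path} and the result of \cite{LSQ} on the second largest spectral radii (Theorem~\ref{thm-second}). For these two results we keep the idea of moving edges from \cite{LSQ}, and prove what we need of it. The gain here is more modest: one move replaces each of the inductions in \cite{LSQ}, along with the lemmas on double stars and on total grafting. The move used for Theorem~\ref{thm-path} is the generalized tree shift of Csikv\'ari \cite{Csi}.

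Section~\ref{sec-prel} fixes the notation and recalls the variational formula for the spectral radius. Section~\ref{sec-tree} records the one property of supertrees that we use. Theorem~\ref{thm-star} is proved in Section~\ref{sec-max}, and the other two results in Section~\ref{sec-other}. None of the proofs depends on a cited result.

\section{Preliminaries}\label{sec-prel}

Let $\mathcal{T}$ be a real tensor of order $k$ and dimension $n$. For $x\in\mathbb{C}^n$, put
\[
(\mathcal{T}x)_i=\sum_{i_2,\ldots,i_k}\mathcal{T}_{ii_2\cdots i_k}x_{i_2}\cdots x_{i_k},
\qquad (x^{[k-1]})_i=x_i^{k-1}.
\]
A complex number $\lambda$ is an \emph{eigenvalue} of $\mathcal{T}$ if $\mathcal{T}x=\lambda x^{[k-1]}$ for some $x\ne0$. The \emph{spectral radius} $\rho(\mathcal{T})$ is the largest modulus of an eigenvalue. By a \emph{unit vector} we mean a nonnegative vector $x$ with $\sum_ix_i^k=1$. The next lemma is standard (see \cite{Qi13}), and we include its proof for completeness.

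\begin{lemma}\label{lem-var}
If $\mathcal{T}$ is symmetric and nonnegative, then $\rho(\mathcal{T})$ is the maximum of $x^T(\mathcal{T}x)$ over all unit vectors $x$. Every maximizer satisfies $\mathcal{T}x=\rho(\mathcal{T})x^{[k-1]}$.
\end{lemma}

\begin{proof}
Let the maximum be $\mu$, attained at $x$. The differentiable function $\mu\sum_i|y_i|^k-y^T(\mathcal{T}y)$ is nonnegative on $\mathbb{R}^n$ and vanishes at $x$. So its gradient there, $k(\mu x^{[k-1]}-\mathcal{T}x)$, is zero, and $\mu$ is an eigenvalue. If $\mathcal{T}z=\lambda z^{[k-1]}$ and $\sum_i|z_i|^k=1$, then $|\lambda|=\sum_i|z_i|\,|(\mathcal{T}z)_i|\le|z|^T(\mathcal{T}|z|)\le\mu$.
\end{proof}

Let $G=(V,E)$ be a $k$-uniform hypergraph, so that $E$ is a set of $k$-element subsets of $V=\{1,\ldots,n\}$. The $(i_1,\ldots,i_k)$-entry of $\mathcal{A}(G)$ is $1/(k-1)!$ if $\{i_1,\ldots,i_k\}\in E$, and is $0$ otherwise. We have $\mathcal{Q}(G)=\mathcal{D}(G)+\mathcal{A}(G)$, where $\mathcal{D}(G)$ is the diagonal tensor of degrees. The $(i_1,\ldots,i_k)$-entry of $\mathcal{Q}^*(G)$ counts the edges that contain all of $i_1,\ldots,i_k$.

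Let $\mathcal{M}$ be one of these three symmetric nonnegative tensors, and write $x_e=(x_v)_{v\in e}$. The definitions give
\[
F_G(x):=x^T(\mathcal{M}(G)x)=\sum_{e\in E}\varphi(x_e),
\]
where $\varphi$ is the symmetric polynomial
\[
\varphi(y_1,\ldots,y_k)=
\begin{cases}
k\,y_1\cdots y_k & \text{if }\mathcal{M}=\mathcal{A},\\
y_1^k+\cdots+y_k^k+k\,y_1\cdots y_k & \text{if }\mathcal{M}=\mathcal{Q},\\
(y_1+\cdots+y_k)^k & \text{if }\mathcal{M}=\mathcal{Q}^*.
\end{cases}
\]
From now on $\mathcal{M}$ is fixed, and $\rho(G)$ stands for $\rho(\mathcal{M}(G))$. We call a unit vector $x$ \emph{optimal} for $G$ if $F_G(x)=\rho(G)$. Such a vector exists by Lemma~\ref{lem-var}.

\section{Supertrees}\label{sec-tree}

The \emph{incidence graph} of $G=(V,E)$ is the bipartite graph on $V\cup E$ in which $v$ is joined to $e$ when $v\in e$. Paths and cycles of $G$ are alternating sequences of vertices and edges that form paths and cycles in this graph. Thus $G$ is a \emph{supertree} exactly when its incidence graph is a tree.

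\begin{lemma}\label{lem-root}
For any vertex $r$ of a supertree $(V,E)$, one can choose a vertex $p(e)$ in each edge $e$ so that the sets $e\setminus\{p(e)\}$ partition $V\setminus\{r\}$.
\end{lemma}

\begin{proof}
Root the incidence graph at $r$, and let $p(e)$ be the parent of $e$. Then $e\setminus\{p(e)\}$ is the set of children of $e$. The root is not a child, and every other vertex is a child of exactly one edge.
\end{proof}

If $p(e)=r$ for every $e$, the supertree is the \emph{hyperstar} $\mathcal{S}_{n,k}$ with center $r$. The \emph{$k$th power} $T^k$ of a tree $T$ is the supertree formed by enlarging each edge of $T$ with $k-2$ new vertices of its own. The \emph{loose path} $\mathcal{P}_{n,k}$ is the $k$th power of a path. By Lemma~\ref{lem-root}, a $k$-uniform supertree has $n=m(k-1)+1$, so fixing $n$ is the same as fixing $m$.

\section{The largest spectral radii of $k$-uniform supertrees}\label{sec-max}

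The polynomial $t^{k-1}(t-m+1)-m$ is strictly increasing for $t\ge m-1$, negative at $m-1$ and nonnegative at $m$. Hence $\alpha^*\in(m-1,m]$. Define $t$ and $\lambda$ by the following table, whose last column restates the equation for $t$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
\mathcal{M} & t & \lambda & \text{equation for }t\\ \hline
\mathcal{A} & m^{1/k} & t & t^{1-k}=t/m\\
\mathcal{Q} & \alpha^* & 1+t & 1+t^{1-k}=(1+t)/m\\
\mathcal{Q}^* & m^{1/(k-1)} & (t+k-1)^{k-1} & t^{1-k}=1/m
\end{array}
\]
In each case $\lambda$ is the bound claimed in Theorem~\ref{thm-star}, and $t>1$ when $m\ge2$.

\begin{lemma}\label{lem-edge}
For all $a,b_1,\ldots,b_{k-1}\ge0$,
\[
\varphi(a,b_1,\ldots,b_{k-1})\le\lambda\Big(\frac{a^k}{m}+b_1^k+\cdots+b_{k-1}^k\Big),
\]
with equality if and only if $b_1=\cdots=b_{k-1}=a/t$.
\end{lemma}

\begin{proof}
Put $B=\sum_ib_i^k$, and consider the $k$ numbers $a/t,b_1,\ldots,b_{k-1}$. The AM--GM inequality for their $k$th powers, multiplied by $t$, gives
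\begin{equation}\label{e-amgm}
k\,ab_1\cdots b_{k-1}\le t^{1-k}a^k+tB.
\end{equation}
Jensen's inequality for $s\mapsto s^k$, with weights proportional to $t,1,\ldots,1$, gives
\begin{equation}\label{e-jensen}
(a+b_1+\cdots+b_{k-1})^k\le(t+k-1)^{k-1}(t^{1-k}a^k+B).
\end{equation}
Each is an equality exactly when the $k$ numbers coincide. By the last column of the table, the lemma is \eqref{e-amgm} for $\mathcal{A}$, is \eqref{e-amgm} with $a^k+B$ added to both sides for $\mathcal{Q}$, and is \eqref{e-jensen} for $\mathcal{Q}^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-star}]
Let $x$ be a unit vector, let $x_r$ be a largest entry of $x$, and apply Lemma~\ref{lem-root} at $r$. By Lemma~\ref{lem-edge}, and since $x_{p(e)}\le x_r$ for each of the $m$ edges,
\begin{equation}\label{e-chain}
F_{\mathfrak{T}}(x)
\le\lambda\Big(\frac1m\sum_{e\in E}x_{p(e)}^k+\sum_{v\ne r}x_v^k\Big)
\le\lambda\Big(x_r^k+\sum_{v\ne r}x_v^k\Big)=\lambda.
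\end{equation}
Hence $\rho(\mathfrak{T})\le\lambda$ by Lemma~\ref{lem-var}.

If $\mathfrak{T}$ is the hyperstar with center $r$, the unit vector with $x_v=x_r/t$ for all $v\ne r$ makes both steps of \eqref{e-chain} equalities. So $\rho(\mathcal{S}_{n,k})=\lambda$.

Conversely, suppose that $\rho(\mathfrak{T})=\lambda$, and take $x$ optimal. A single edge is a hyperstar, so we may assume that $m\ge2$, and then $t>1$. Equality in the second step of \eqref{e-chain} gives $x_{p(e)}=x_r$ for every edge $e$. Equality in the first step then gives $x_v=x_r/t<x_r$ for every $v\ne r$. Therefore $p(e)=r$ for every $e$, and $\mathfrak{T}$ is the hyperstar.
\end{proof}

\section{Some other extremal results on supertrees and power hypertrees}\label{sec-other}

The two remaining results use the following form of the principle of moving edges from \cite{LSQ}.

\begin{lemma}\label{lem-move}
Let $x$ be optimal for a $k$-uniform supertree $G$, and let $u$ be a vertex. In each of one or more edges not containing $u$, replace some vertex $v$ with $x_v\le x_u$ by $u$. If the result $G'$ has no repeated edge, then $\rho(G')>\rho(G)$.
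\end{lemma}

\begin{proof}
The polynomial $\varphi$ has nonnegative coefficients and contains the monomial $y_1\cdots y_k$. Suppose that $x$ has a zero entry. By connectedness, some edge has exactly $s$ zero entries with $0<s<k$. Raising them to $\varepsilon$ increases $F_G$ by at least $c\varepsilon^s$ for a constant $c>0$, and increases $\sum_ix_i^k$ by only $s\varepsilon^k$. For small $\varepsilon$ this contradicts optimality. So $x$ is positive.

Now $\rho(G')\ge F_{G'}(x)\ge F_G(x)=\rho(G)$. If $\rho(G')=\rho(G)$, then $x$ is optimal for both hypergraphs, and by Lemma~\ref{lem-var} both $\partial F_G/\partial x_u$ and $\partial F_{G'}/\partial x_u$ equal $k\rho(G)x_u^{k-1}$ at $x$. This is impossible, because each altered edge adds a positive term to the derivative.
\end{proof}

Let $S^k(1,m-2)$ denote the supertree formed from a hyperstar with $m-1\ge2$ edges by attaching one further edge at a vertex other than the center.

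\begin{theorem}[\cite{LSQ}]\label{thm-second}
If a $k$-uniform supertree $\mathfrak{T}$ with $m$ edges is not a hyperstar, then $\rho(\mathfrak{T})\le\rho(S^k(1,m-2))$, with equality only for $\mathfrak{T}\cong S^k(1,m-2)$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem-root} at a vertex $r$ where an optimal vector is largest. Since $\mathfrak{T}$ is not a hyperstar, some edge $f$ has $p(f)\ne r$. In every other edge $e$, replace $p(e)$ by $r$. These $m-1$ edges now form a hyperstar with center $r$, which meets $f$ exactly in $p(f)$. So the result is $S^k(1,m-2)$. Either no edge has changed, or Lemma~\ref{lem-move} gives strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-path}]
The upper bound and its case of equality follow from Theorem~\ref{thm-star}. For the lower bound, let $T$ be any tree that minimizes $\rho(T^k)$ among the trees with $m$ edges, and suppose that $T$ is not a path. Let $P$ be the path from a leaf $w$ to the nearest vertex $v$ of degree at least three. Then $T$ consists of $P$ and two trees $B_1,B_2$ attached at $v$, each with at least one edge.

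Form a tree $U$ by attaching $B_2$ at $w$ instead, and let $x$ be optimal for $U^k$. Choose an end of $P$ at which $x$ is no larger than at the other end, and move the branch attached there to the other end. This puts $B_1$ and $B_2$ at the same end of $P$, so it turns $U^k$ into a copy of $T^k$. By Lemma~\ref{lem-move} we get $\rho(T^k)>\rho(U^k)$, contrary to the choice of $T$.
\end{proof}

\end{document}
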